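# Composition operators on weighted Hardy spaces: the exact angular-derivative threshold and Zorboska's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lefèvre, Li, Queffélec and Rodríguez-Piazza characterized the weights $\beta$ for which all composition operators, or all those induced by automorphisms, are bounded on $H^2(\beta)$. We strengthen both theorems. For any two weights we find the exact value of the least angular derivative above which every symbol induces a bounded operator $H^2(\beta)\to H^2(\gamma)$. This contains their characterization for all symbols and also settles the case of symbols fixing the origin. We then solve Zorboska's problem of determining when every symbol belonging to $H^2(\beta)$ induces a bounded operator. Finally, we show that one nonzero bounded weighted composition operator, whose symbol is an automorphism other than a rotation, forces slow oscillation. This characterizes the weakly homogeneous injective unilateral weighted shifts.

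## 1. Introduction

A *weight* is a positive sequence $\beta=(\beta_n)_{n\ge0}$ with $\liminf\beta_n^{1/n}\ge1$. The space $H^2(\beta)$ consists of the holomorphic functions on the unit disc $\mathbb D$ with
$$\|f\|_\beta^2=\sum_{n\ge0}|\hat f(n)|^2\beta_n<\infty .$$
A *symbol* is a holomorphic map $\varphi:\mathbb D\to\mathbb D$, and $C_\varphi f=f\circ\varphi$. A positive sequence $\beta$ is

- *essentially decreasing* if $\beta_m\le C\beta_n$ for $m\ge n$;
- *slowly oscillating* if $\beta_m\le C\beta_n$ for $n/2\le m\le 2n$;
- *weakly decreasing* if, for each $\delta>0$, $\beta_m\le C_\delta\beta_n$ for $m>(1+\delta)n$.

### Previous results

Lefèvre, Li, Queffélec and Rodríguez-Piazza proved the following [1, Theorems 1.1, 1.2 and 3.3].

**(L1)** If $T$ is an automorphism of $\mathbb D$ with $T(0)\ne0$, then $C_T$ is bounded on $H^2(\beta)$ if and only if $\beta$ is slowly oscillating.

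**(L2)** All composition operators are bounded on $H^2(\beta)$ if and only if $\beta$ is essentially decreasing and slowly oscillating.

**(L3)** If $\beta$ is weakly decreasing and $\beta_n\ge cn^{-s}$ for some $c,s>0$ and all $n\ge1$, then all $C_\varphi$ with $\varphi(0)=0$ are bounded on $H^2(\beta)$.

To my knowledge these remain the best results on these questions for general weights. The recent papers [6] and [7] treat compactness and $\ell^p$ analogues. For regular, rapidly decreasing Bergman weights, the role of the angular derivative goes back to Kriete and MacCluer [5].

Since $\varphi=C_\varphi z$, boundedness of $C_\varphi$ requires $\varphi\in H^2(\beta)$. Zorboska [3, Problem 2] asked for which weights this trivial condition is sufficient. For bounded $\beta$ the answer is (L2). For unbounded $\beta$ there were partial answers. Slow oscillation is necessary if $\beta_n^{1/n}\to1$ [2], and the condition is sufficient in holomorphic Sobolev spaces of high enough order [4].

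### New results

For a symbol $\varphi$ and weights $\beta,\gamma$, put
$$\alpha(\varphi)=\liminf_{|z|\to1}\frac{1-|\varphi(z)|}{1-|z|},\qquad
\Lambda(\beta,\gamma)=\inf\Big\{\lambda>0:\ \sup_{n\ge0,\ m\ge\lambda n}\frac{\gamma_m}{\beta_n}<\infty\Big\},$$
with $\inf\emptyset=\infty$. The number $\alpha(\varphi)\in(0,\infty]$ is the least modulus of an angular derivative of $\varphi$.

**Theorem A.** *Let $\beta,\gamma$ be any weights and $\Lambda=\Lambda(\beta,\gamma)$.*

1. *If $\alpha(\varphi)>\Lambda$, then $C_\varphi:H^2(\beta)\to H^2(\gamma)$ is bounded.*
2. *If $0<a\le\Lambda$, where $a=\infty$ is allowed, there is a Blaschke product $\varphi$ with $\alpha(\varphi)=a$ for which $C_\varphi:H^2(\beta)\to H^2(\gamma)$ is unbounded. If $a>1$, one can take $\varphi(0)=0$.*

Thus the values of $\alpha$ on the symbols of unbounded operators form exactly the interval $(0,\Lambda]$.

**Corollary 1.**

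1. *All $C_\varphi:H^2(\beta)\to H^2(\gamma)$ are bounded if and only if $\Lambda(\beta,\gamma)=0$.*
2. *All those with $\varphi(0)=0$ are bounded if and only if $\sup_n\gamma_n/\beta_n<\infty$ and $\Lambda(\beta,\gamma)\le1$. For $\gamma=\beta$, this holds if and only if $\beta$ is weakly decreasing.*
3. *Fix $a\in(0,1]$. The following are equivalent: all Blaschke products with $\alpha(\varphi)=a$ induce bounded operators on $H^2(\beta)$; all symbols do; $\beta$ is essentially decreasing and slowly oscillating.*

Parts 1 and 3 extend and sharpen (L2). Part 2 removes the polynomial hypothesis from (L3) and proves the converse. The proofs do not use (L1) or (L2), and they need no oscillatory integrals.

**Theorem B.** *Every symbol belonging to $H^2(\beta)$ induces a bounded composition operator on $H^2(\beta)$ if and only if $\beta$ is slowly oscillating and*
$$\text{either }\ \beta\text{ is essentially decreasing,}\qquad\text{or }\ \sum_{n\ge1}\frac{n^2}{\beta_n}<\infty .$$

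For $\beta_n=(n+1)^\nu$ the condition reads $\nu\le0$ or $\nu>3$.

Theorem B corrects a statement in the preprint [2, §2.3], according to which slow oscillation and $\sum1/\beta_n<\infty$ suffice. A direct counterexample is $\beta_n=(n+1)^2$ with $\varphi=1-(1-z)^{2/3}$. This symbol lies in $H^2(\beta)$, while $\varphi\circ\varphi=1-(1-z)^{4/9}$ does not.

**Theorem C.** *Let $T$ be an automorphism of $\mathbb D$ with $T(0)\neq0$. If $f\mapsto u\cdot(f\circ T)$ is bounded on $H^2(\beta)$ for some holomorphic $u\not\equiv0$, then $\beta$ is slowly oscillating.*

The case $u=1$ is the hard half of (L1).

An operator $S$ with spectrum in $\overline{\mathbb D}$ is *weakly homogeneous* if $T(S)$ is similar to $S$ for every automorphism $T$; see [8, 9] for background and sufficient conditions.

**Corollary 2.** *Let $Se_n=w_ne_{n+1}$ $(n\ge0,\ w_n>0)$ be a bounded weighted shift with spectrum in $\overline{\mathbb D}$. Then $S$ is weakly homogeneous if and only if $\beta_n=(w_0\cdots w_{n-1})^2$ is slowly oscillating.*

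The new part of Corollary 2 is the necessity.

## 2. Preliminaries

Integrals over the circle $\mathbb T$ and the norm $\|\cdot\|_2$ refer to normalized Lebesgue measure. We use two classical facts [10].

*Littlewood's inequality.* For every symbol $\varphi$,
$$\|f\circ\varphi\|_2^2\le\frac{1+|\varphi(0)|}{1-|\varphi(0)|}\|f\|_2^2 .$$

*Julia–Carathéodory.* If a symbol $\psi$ is holomorphic near $1$ and $\psi(1)=1$, then
$$\psi'(1)=\liminf_{z\to1}\frac{1-|\psi(z)|}{1-|z|},\qquad
\operatorname{Re}\frac{1+\psi}{1-\psi}\ge\frac1{\psi'(1)}\operatorname{Re}\frac{1+z}{1-z}\quad\text{on }\mathbb D. \tag{1}$$

Give the set $\mathcal S$ of symbols the topology of locally uniform convergence. It is an open subset of the closed unit ball of $H^\infty$, which is compact and metrizable in this topology. Hence closed subsets of $\mathcal S$ are Baire spaces.

In the normalized monomial bases, $C_\varphi:H^2(\beta)\to H^2(\gamma)$ has matrix
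$$\Big(\widehat{\varphi^n}(m)\sqrt{\gamma_m/\beta_n}\Big)_{m,n}.$$
Its norm $\|C_\varphi\|\in[0,\infty]$ is the supremum of the norms of the finite submatrices. It is therefore lower semicontinuous on $\mathcal S$.

Let $M_\varphi(r)=\max_{|z|=r}|\varphi(z)|$. For $\varphi\not\equiv0$, the function $s\mapsto-\log M_\varphi(e^{-s})$ is positive on $(0,\infty)$, and concave by the three circles theorem. Its quotient by $s$ is thus non-increasing, and
$$\alpha(\varphi)=\lim_{r\to1}\frac{\log M_\varphi(r)}{\log r}=\sup_{0<r<1}\frac{\log M_\varphi(r)}{\log r}. \tag{2}$$
For $\varphi\equiv0$ all three terms are infinite. Consequently $\alpha$ is positive and lower semicontinuous on $\mathcal S$, and $\alpha(z\psi)=1+\alpha(\psi)$.

The next lemma is a form of Kacnel'son's theorem. The proof is the second proof of [1, Lemma 3.6].

**Lemma 1.** *Let $A=(a_{mn})$ be bounded on $\ell^2$, and let $x_m,y_n>0$. If $a_{mn}=0$ whenever $x_m>y_n$, then $(a_{mn}\sqrt{x_m/y_n})$ has norm at most $\|A\|$.*

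*Proof.* For $x_m\le y_n$,
$$\sqrt{x_m/y_n}=\int_{\mathbb R}(x_m/y_n)^{it/2}\frac{dt}{\pi(1+t^2)}.$$
So the new matrix is an average of matrices $U_tAV_t$ with $U_t,V_t$ diagonal and unitary. ∎

## 3. Proof of Theorem A

### 3.1. Boundedness

We use the splitting from the proof of (L3). Choose $\Lambda<\lambda<\mu<\alpha(\varphi)$. Then $\gamma_m\le C\beta_n$ for $m\ge\lambda n$. Taking $n=0$ shows that $\gamma$ is bounded.

By (2) there is $r\in(0,1)$ with $M_\varphi(r)\le r^\mu$. Cauchy's inequality for $a_{mn}=\widehat{\varphi^n}(m)$ gives
$$|a_{mn}|\le r^{\mu n-m}\le r^{(\mu-\lambda)n}\qquad(m<\lambda n).$$
Since $\liminf\beta_n^{1/n}\ge1$, it follows that
$$\sum_n\sum_{m<\lambda n}|a_{mn}|^2\Big(1+\frac{\gamma_m}{\beta_n}\Big)<\infty .$$
Thus the part $m<\lambda n$ of the matrix is Hilbert–Schmidt, both with and without the weights.

By Littlewood's inequality $(a_{mn})$ is bounded, so $(a_{mn}\mathbf 1_{m\ge\lambda n})$ is bounded too. Lemma 1, with $x_m=\gamma_m$ and $y_n=C\beta_n$, shows that this part stays bounded when the weights are inserted. This proves part 1.

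### 3.2. Creating one large coefficient

The key fact is that a perturbation of size $1/n$ can make a prescribed coefficient of the $n$-th power of order one. An $n$-th root is used for a related purpose in [1, Proposition 3.2].

**Lemma 2.** *Let $B$ be a nonconstant finite Blaschke product with $B(1)=1$. Let $d\in\{0,1\}$ and $\lambda>d+B'(1)$. There are $c>0$ and $n_0$ such that, whenever $n\ge n_0$ and $m\ge\lambda n$, some symbol $\psi$, holomorphic near $\overline{\mathbb D}$, satisfies*
$$\psi(1)=1,\qquad\psi'(1)=B'(1)+\frac1n,\qquad\|\psi-B\|_\infty\le\frac4n,\qquad\big|\widehat{(z^d\psi)^n}(m)\big|\ge c .$$

*Proof.* Put $\Phi=z^dB$. On $\mathbb T$ we have $z\Phi'/\Phi=|\Phi'|$, and $|\Phi'(1)|<\lambda$. Let
$$p=\Big(\frac{1+z}2\Big)^k,\qquad w=\tfrac12(1-z)^2e^{z-1}p .$$
As $k\to\infty$, the probability densities $|w|^2/\|w\|_2^2$ on $\mathbb T$ concentrate at $1$. So we can fix $k$ such that
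$$\eta:=\int_{\mathbb T}\big(1-|\Phi'|/\lambda\big)|w|^2>0 .$$

Let $h=\Phi^nw$. Then $\|h\|_\infty\le2$ and $\|h\|_2=\|w\|_2$. With $D=\sum_j j|\hat w(j)|^2$,
$$\sum_jj|\hat h(j)|^2=\int_{\mathbb T}zh'\bar h=n\int_{\mathbb T}|\Phi'||w|^2+D .$$
Hence, for $m\ge\lambda n$ and $n$ large,
$$Q:=\sum_{j=0}^m\Big(1-\frac j{m+1}\Big)|\hat h(j)|^2\ \ge\ \sum_{j=0}^\infty\Big(1-\frac j{m+1}\Big)|\hat h(j)|^2\ \ge\ \eta-\frac D{\lambda n}\ \ge\ \frac\eta2 .$$

Define the polynomial
$$g=\frac12\sum_{j=0}^m\Big(1-\frac j{m+1}\Big)\overline{\hat h(j)}\,z^{m-j}.$$
On $\mathbb T$, $2|g|$ is the modulus of a Fejér mean of $h$, so $\|g\|_\infty\le1$. Also $\widehat{hg}(m)=Q/2$. Now put
$$G_\tau=1-z+\frac\tau2(1-z)^2pg,\qquad\psi_\tau=Be^{-G_\tau/n}.$$
For $|\tau|\le1$ and $|z|\le1$ we have $|G_\tau|\le4$ and
$$\operatorname{Re}G_\tau\ge\operatorname{Re}(1-z)-\tfrac12|1-z|^2=\tfrac12(1-|z|^2)\ge0 .$$
Moreover $G_\tau(1)=0$ and $G_\tau'(1)=-1$. So $\psi_\tau$ is a symbol with the first three properties.

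The $\tau$-derivative of $(z^d\psi_\tau)^n=\Phi^ne^{-G_\tau}$ at $\tau=0$ is $-hg$. The entire function $\tau\mapsto\widehat{(z^d\psi_\tau)^n}(m)$ therefore has derivative $-Q/2$ at $0$. By Cauchy's inequality, its modulus is at least $\eta/4$ at some $\tau\in\mathbb T$. ∎

### 3.3. Unboundedness

Let $0<a\le\Lambda$. Put $d=0$ if $a\le1$ and $d=1$ otherwise, and put $b=a-d\in(0,\infty]$. With $1/\infty=0$, let
$$K=\Big\{\psi\in\mathcal S:\ \operatorname{Re}\frac{1+\psi}{1-\psi}\ge\frac1b\operatorname{Re}\frac{1+z}{1-z}\ \text{ on }\mathbb D\Big\}.$$
This is a nonempty closed subset of $\mathcal S$, hence a Baire space. Taking $z=r\to1$ in the defining inequality shows that $\alpha\le b$ on $K$.

Let $\mathcal B$ be the set of nonconstant finite Blaschke products with $B(1)=1$ and $B'(1)<b$. By (1), $\mathcal B\subset K$. We claim that $\mathcal B$ is dense in $K$. For $\psi\in K$, Herglotz's theorem gives
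$$\frac{1+\psi}{1-\psi}=iy+\int_{\mathbb T}\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta),\qquad y\in\mathbb R,\quad\nu\ge b^{-1}\delta_1 .$$
Approximate $\nu$ weak-* by finitely supported positive measures $\nu_j$ with $\nu_j(\{1\})>1/b$. The corresponding symbols $B_j$ tend to $\psi$. They are rational and unimodular on $\mathbb T$, with $B_j(1)=1$ and $B_j'(1)=1/\nu_j(\{1\})$. So $B_j\in\mathcal B$, which proves the claim.

We now show that three subsets of $K$ are dense $G_\delta$ sets.

**(a) The Blaschke products.** A symbol $\psi\not\equiv0$ is a Blaschke product if and only if
$$\sup_{0<r<1}\int_{\mathbb T}\log|\psi(r\,\cdot)|=0$$
[11, Theorem II.2.4]. For fixed $r$ this integral is continuous on $\mathcal S\setminus\{0\}$. Indeed, factor out the zeros in a slightly larger disc, and use Hurwitz's theorem together with $\int_{\mathbb T}\log|r\zeta-z_0|=\log\max(r,|z_0|)$. So the Blaschke products in $K$ form a $G_\delta$ set. It contains $\mathcal B$, so it is dense.

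**(b) The set where $\alpha=b$.** It is a $G_\delta$ set because $\alpha$ is lower semicontinuous and at most $b$ on $K$. To prove density, let $B\in\mathcal B$. If $b=\infty$, approximate $B$ by $rB$ with $r<1$. If $b<\infty$, put
$$w_\varepsilon=\frac{\varepsilon(1-z)}{\varepsilon+1-z},\qquad\psi_\varepsilon=B\exp\big(-(b-B'(1))w_\varepsilon\big).$$
On $\overline{\mathbb D}\setminus\{1\}$ we have $\operatorname{Re}(1/w_\varepsilon)>1/\varepsilon$, hence $|w_\varepsilon|<\varepsilon$ and $|\psi_\varepsilon|<1$. Also $\psi_\varepsilon(1)=1$ and $\psi_\varepsilon'(1)=b$. By (1), $\psi_\varepsilon\in K$ and $\alpha(\psi_\varepsilon)=b$. Finally, $\psi_\varepsilon\to B$ as $\varepsilon\to0$.

**(c) The set where $\|C_{z^d\psi}\|=\infty$.** Each set $\{\psi\in K:\|C_{z^d\psi}\|>M\}$ is open, so it suffices to show that its closure contains $\mathcal B$. Given $B\in\mathcal B$, choose $\lambda$ with $d+B'(1)<\lambda<a$. Since $\lambda<\Lambda$, there are pairs $m_j\ge\lambda n_j$ with $\gamma_{m_j}/\beta_{n_j}\to\infty$.

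We may assume $n_j\to\infty$. This is automatic if $\gamma$ is bounded. Otherwise take $n_j=j$ and choose $m_j\ge\lambda j$ with $\gamma_{m_j}\ge j\beta_j$.

Lemma 2 gives symbols $\psi_j\to B$. By (1) they lie in $K$ for large $j$, and
$$\|C_{z^d\psi_j}\|\ge c\sqrt{\gamma_{m_j}/\beta_{n_j}}\longrightarrow\infty .$$

By Baire's theorem, some $\psi$ lies in all three sets. Then $\varphi=z^d\psi$ has all the properties stated in part 2. ∎

### 3.4. Proof of Corollary 1

Part 1 is immediate from Theorem A, since $\alpha>0$.

For part 2, rotations induce bounded operators exactly when $\sup\gamma_n/\beta_n<\infty$. By Schwarz's lemma, any other symbol fixing $0$ has the form $z\psi$ with $\psi\in\mathcal S$, so it has $\alpha>1$. Now apply both parts of Theorem A.

For part 3, write $\Lambda=\Lambda(\beta,\beta)$. By Theorem A, the first condition is equivalent to $\Lambda<a$, and the second to $\Lambda=0$. The third says that $\beta_m\le C\beta_n$ for $m\ge n/2$. It follows from $\Lambda=0$ and implies $\Lambda\le1/2$. So it suffices to show that $\Lambda<1$ implies $\Lambda=0$.

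Suppose that $\beta_m\le C\beta_n$ for $m\ge\lambda n$, where $\lambda<1$. Iterating $n\mapsto\lceil\lambda n\rceil$ gives $\beta_m\le C^k\beta_n$ for $m\ge\lambda^kn+(1-\lambda)^{-1}$. This covers $m\ge2\lambda^kn$ for all but finitely many $n$. The remaining $n$ are harmless, because $\beta$ is bounded. Hence $\Lambda\le2\lambda^k$ for every $k$. ∎

## 4. Proof of Theorem B

### 4.1. Necessity

Assume that every symbol in $H^2(\beta)$ induces a bounded operator.

**Slow oscillation.** For $\varphi=(z+z^2)/2$ we have $\widehat{\varphi^n}(m)=2^{-n}\binom n{m-n}$. If $n=\lceil2m/3\rceil$, then $|m-n-n/2|\le1$, so this coefficient is at least $c/\sqrt m$. Hence
$$\beta_m\le Cm\,\beta_{\lceil2m/3\rceil}.$$
Iteration gives $\beta_m\le\exp(C'\log^2m)$ for $m\ge2$. The automorphisms have geometrically decaying coefficients, so they belong to $H^2(\beta)$. By (L1), $\beta$ is slowly oscillating.

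If $\beta$ is bounded, all symbols lie in $H^2(\beta)$, and $\beta$ is essentially decreasing by Corollary 1. It remains to prove $\sum n^2/\beta_n<\infty$ when $\beta$ is unbounded. The argument is in the spirit of the theorem that functions operating on Besov spaces are locally Lipschitz [12].

**A local uniform bound.** Let $Y$ be the closure, in $H^2(\beta)\cap H^\infty$, of the polynomials vanishing at $0$. Its norm is $\|\cdot\|_Y=\|\cdot\|_\beta+\|\cdot\|_\infty$. The closed set $\Sigma=\{\psi\in Y:\|\psi\|_\infty=1\}$ consists of symbols, and polynomials are dense in it.

The function $\psi\mapsto\|C_\psi\|$ is finite and lower semicontinuous on $\Sigma$. By Baire's theorem it is at most some $M$ on a neighbourhood, in $\Sigma$, of a polynomial $\varphi\in\Sigma$.

For $0<t\le1$ we have $\|C_{t\psi}\|=\|C_\psi C_{tz}\|\le\|C_\psi\|$. Also, the map $\psi\mapsto\psi/\|\psi\|_\infty$ is continuous at $\varphi$. So there is $\varepsilon>0$ such that
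$$\psi\in Y,\quad\|\psi\|_\infty\le1,\quad\|\psi-\varphi\|_Y\le3\varepsilon\quad\Longrightarrow\quad\|C_\psi\|\le M. \tag{3}$$

**Differentiation.** By slow oscillation, there is $C_0$ such that every polynomial $P$ of degree at most $\ell$ satisfies
$$C_0^{-1}\beta_\ell\|P\|_2^2\le\|z^\ell P\|_\beta^2\le C_0\beta_\ell\|P\|_2^2. \tag{4}$$
Fix $r\in(0,1)$ with $(1-r)\|\varphi\|_Y\le\varepsilon$, and fix polynomials $f$ and $p\ne0$. Put
$$v=\varepsilon z^\ell p/\|z^\ell p\|_\beta .$$
Since $\beta$ is unbounded, (4) shows that $\|v\|_\infty\le1-r\le\varepsilon$ for arbitrarily large $\ell$. Take such an $\ell$ exceeding the degrees of $p$ and $p\,f'(r\varphi)$.

By (3), $\|f(r\varphi+\tau v)\|_\beta\le M\|f\|_\beta$ for $|\tau|\le1$. Cauchy's inequality in $\tau$ gives $\|v\,f'(r\varphi)\|_\beta\le M\|f\|_\beta$. By (4),
$$\|p\,f'(r\varphi)\|_2\le C_0M\varepsilon^{-1}\|f\|_\beta\|p\|_2 .$$
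As $p$ is arbitrary, $\|f'(r\varphi)\|_\infty\le C_0M\varepsilon^{-1}\|f\|_\beta$.

The polynomial $\varphi$ takes a unimodular value $\zeta$ on $\mathbb T$. Letting $r\to1$, we get $|f'(\zeta)|\le C_0M\varepsilon^{-1}\|f\|_\beta$ for every polynomial $f$. This implies $\sum n^2/\beta_n<\infty$.

### 4.2. Sufficiency

The essentially decreasing case is in Corollary 1. Assume that $\beta$ is slowly oscillating and $\sum n^2/\beta_n<\infty$. Slow oscillation gives $s\ge1$ such that
$$\beta_m\le C\max\Big(\frac{m+1}{n+1},\frac{n+1}{m+1}\Big)^s\beta_n\qquad(m,n\ge0). \tag{5}$$
Write $\|f\|_W=\sum|\hat f(n)|$ and $R_N=1+1/N$, so that $2\le R_N^N\le e$.

**Lemma 3.** *The following hold with a constant depending only on $\beta$.*

1. *$\|v^k\|_\beta\le Ck^{s+1}\|v\|_W^{k-1}\|v\|_\beta$ for $k\ge1$.*
2. *If $g$ is a polynomial and $\hat h(n)=0$ for $n<N$, then $\|gh\|_\beta\le C\|h\|_\beta\max_{|z|=R_N}|g|$.*

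*Proof.* If $m=n_1+\dots+n_k$, then (5) applied to the largest $n_i$ gives $\sqrt{\beta_m}\le Ck^s\sum_i\sqrt{\beta_{n_i}}$. Young's convolution inequality now gives part 1.

For part 2, write $R=R_N$. The lower triangular matrix $(\hat g(m-n)R^{m-n})_{m,n\ge N}$ has norm at most $\max_{|z|=R}|g|$. For $m\ge n\ge N$,
$$\beta_m/\beta_n\le C\big(1+(m-n)/N\big)^s\le C_1R^{2(m-n)} .$$
Apply Lemma 1 with $x_m=\beta_mR^{-2m}$ and $y_n=C_1\beta_nR^{-2n}$. ∎

Let $\varphi\in H^2(\beta)$ be a symbol. Constants may now depend on $\varphi$. By Cauchy–Schwarz,
$$L=\sum n|\hat\varphi(n)|<\infty .$$
As in Alinhac's paracomposition [13], we truncate $\varphi$ at the frequency of the function being composed.

Let $N$ run over the powers of $2$. Write $\varphi=u_N+v_N$, where $u_N=\sum_{n<N}\hat\varphi(n)z^n$. Then $\|v_N\|_W\le L/N$, and $|u_N'|\le eL$ on $|z|\le R_N$. Hence
$$|u_N(z)|\le1+4L/N\qquad(|z|\le R_N). \tag{6}$$
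Choose $q\in(0,1)$ and a power of two $N_0\ge2$ such that $|u_N|\le q$ on $|z|\le1/2$ for all $N\ge N_0$.

Every power $\varphi^k$ lies in $H^2(\beta)$ by Lemma 3. So it suffices to prove $\|f\circ\varphi\|_\beta\le C\|f\|_\beta$ for polynomials $f=\sum_{N\ge N_0}f_N$, where $f_N$ has frequencies in $[N/2,N)$. For these,
$$\sum_N\beta_N\|f_N\|_2^2\le C\|f\|_\beta^2,\qquad\|f_N\|_W\le\sqrt N\|f_N\|_2 .$$
Taylor's formula gives $f_N\circ\varphi=F_N+E_N$, where
$$F_N=f_N\circ u_N,\qquad E_N=\sum_{k\ge1}\frac1{k!}\,(f_N^{(k)}\circ u_N)\,v_N^k .$$

**The terms $E_N$.** By (6), $|f_N^{(k)}\circ u_N|\le e^{4L}N^{k+1/2}\|f_N\|_2$ on $|z|=R_N$. The two parts of Lemma 3 give
$$\|E_N\|_\beta\le C\sum_{k\ge1}\frac{k^{s+1}}{k!}N^{k+1/2}\Big(\frac LN\Big)^{k-1}\|\varphi\|_\beta\|f_N\|_2\le CN^{3/2}\|f_N\|_2 .$$
By slow oscillation, $\sum_NN^3/\beta_N\le C\sum_nn^2/\beta_n<\infty$. Cauchy–Schwarz then yields $\sum_N\|E_N\|_\beta\le C\|f\|_\beta$.

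**The terms $F_N$.** By (6), $u_N(R_Nz)/(1+4L/N)$ is a symbol, and its value at $0$ has modulus at most $|\varphi(0)|$. Apply Littlewood's inequality to this symbol and the function $f_N((1+4L/N)z)$. We get
$$\sum_m|\hat F_N(m)|^2R_N^{2m}\le C\|f_N\|_2^2. \tag{7}$$
Cauchy's inequality on $|z|=1/2$ gives
$$|\hat F_N(m)|\le2^mq^{N/2}\sqrt N\|f_N\|_2. \tag{8}$$

Fix $\delta\in(0,1)$ with $2^\delta q^{1/2}<1$, and put
$$\omega_N(m)=\max\Big(\frac{m+1}N,\frac N{m+1}\Big).$$
For $m<\delta N$, use (8) and $\omega_N(m)\le N$. For $m\ge\delta N$, use (7) and $\omega_N(m)^{s+1}\le CR_N^{2m}$. Together these give
$$\sum_m\omega_N(m)^{s+1}|\hat F_N(m)|^2\le C\|f_N\|_2^2 .$$
We also have $\sum_N\omega_N(m)^{-1}\le4$, and $\beta_m\le C\omega_N(m)^s\beta_N$ by (5). By Cauchy–Schwarz,
$$\Big\|\sum_NF_N\Big\|_\beta^2\le4\sum_m\beta_m\sum_N\omega_N(m)|\hat F_N(m)|^2\le C\sum_N\beta_N\|f_N\|_2^2\le C\|f\|_\beta^2 .$$
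This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

Rotations act unitarily on $H^2(\beta)$, so we may assume $T(z)=(z+a)/(1+az)$ with $0<a<1$. Put $\rho=(1+a)/(1-a)$ and $Wf=u\cdot(f\circ T)$. Then $|T'|\le\rho$ on $\mathbb D$ and $T'(1)=1/\rho$.

### Step 1: $u$ is bounded

The reproducing kernel $k_z$ of $H^2(\beta)$ has norm $F(1-|z|^2)$, where
$$F(x)=\Big(\sum_n(1-x)^n/\beta_n\Big)^{1/2}$$
is positive, continuous and decreasing on $(0,1]$. Since $W^*k_z=\overline{u(z)}k_{T(z)}$,
$$|u(z)|\,F(1-|T(z)|^2)\le\|W\|\,F(1-|z|^2). \tag{9}$$
Recall that $1-|T(z)|^2=|T'(z)|(1-|z|^2)$.

Choose $\sigma<1$ and a small disc $U$ centred at $1$ on which $|T'|\le\sigma$. By (9), $u$ is bounded on the lens $U\cap\mathbb D$. Map the lens conformally onto a disc. The theorems of Fatou and Riesz then show that $u$ has a nonzero nontangential limit at almost every point of $U\cap\mathbb T$.

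Along the radius ending at one such point, (9) gives $F(\sigma x)\le CF(x)$ for all small $x$. By continuity this holds, with another constant, on all of $(0,1]$. Iterating, $F(x/\rho)\le C'F(x)$ on $(0,1]$.

For any $z\in\mathbb D$, take $x=1-|T(z)|^2$. Then $F(1-|z|^2)\le F(x/\rho)\le C'F(x)$. By (9), $u\in H^\infty$.

### Step 2: pairing a row with a column

For $v\in H^2$, put
$$v_{k,n}=\widehat{vT^n}(k),\qquad S_{m,n}(v)=\sum_{k\ge0}|v_{m,k}\,v_{k,n}| .$$
As in [1], we use that the rows and columns of the matrix of $W$ have $\ell^2$ norm at most $\|W\|$. Cauchy–Schwarz applied to row $m$ and column $n$ gives
$$S_{m,n}(u)\sqrt{\beta_m/\beta_n}\le\|W\|^2. \tag{10}$$

**Claim.** *Along any sequence of pairs with $n\to\infty$ and $m/n\to\kappa\in[1/\rho,\rho]$, we have $\liminf S_{m,n}(u)>0$.*

By (10) and passage to subsequences, the Claim implies $\beta_m\le C\beta_n$ for $n/\rho\le m\le\rho n$. For large $n$, every integer in $[n/2,2n]$ is reached from $n$ in a bounded number of such steps. So the Claim implies slow oscillation.

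To prove the Claim we shall approximate $u$ by polynomials. We have $\sum_k|v_{k,n}|^2=\|v\|_2^2$. For any polynomial $f$, Littlewood's inequality gives
$$\Big|\sum_k\hat f(k)v_{m,k}\Big|\le\|v\|_2\|f\circ T\|_2\le\sqrt\rho\,\|v\|_2\|f\|_2 .$$
Thus $\sum_k|v_{m,k}|^2\le\rho\|v\|_2^2$. It follows that, for all $m,n$,
$$|S_{m,n}(u)-S_{m,n}(v)|\le\sqrt\rho\,(\|u\|_2+\|v\|_2)\,\|u-v\|_2. \tag{11}$$

### Step 3: proof of the Claim

We use the standard stationary phase formula [14, §7.7]; it is applied to powers of $T$ in [1, 15]. Let $\phi_q(t)$ be real and smooth in $(q,t)$, and let $g$ be smooth on $[-\pi,\pi]$. Suppose that for $q$ in a compact set all critical points of $\phi_q$ are interior and nondegenerate. Then, uniformly on that set,
$$\int_{-\pi}^\pi g\,e^{in\phi_q}\,dt=\sum_{\phi_q'(t)=0}g(t)\sqrt{\frac{2\pi}{n|\phi_q''(t)|}}\;e^{in\phi_q(t)+i\frac\pi4\operatorname{sgn}\phi_q''(t)}+O(1/n).$$

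Write $T(e^{it})=e^{iV(t)}$, where
$$V(t)=\int_0^t\frac{1-a^2}{1+2a\cos x+a^2}\,dx .$$
The function $V$ is odd and increasing, $V(\pi)=\pi$, and $V''>0$ on $(0,\pi)$. So $V'$ is an increasing diffeomorphism of $(0,\pi)$ onto $J=(1/\rho,\rho)$. Denote its inverse by $t(q)$, and put
$$A(q)=\big(2\pi V''(t(q))\big)^{-1/2},\qquad H(q)=V(t(q))-q\,t(q).$$
Then $H'(q)=-t(q)$. The phase $V(t)-qt$ has the two critical points $\pm t(q)$. Hence, for a fixed polynomial $v$, uniformly for $q=k/n$ in compact subsets of $J$,
$$v_{k,n}=\frac{A(q)}{\sqrt n}\sum_{\epsilon=\pm1}v(e^{i\epsilon t(q)})\,e^{i\epsilon(nH(q)+\pi/4)}+O(1/n). \tag{12}$$

Choose a nondegenerate compact interval $I$ on which $q\in J$, $\kappa/q\in J$ and
$$t(q)\ne V(t(\kappa/q)). \tag{13}$$
This is possible near $\sqrt\kappa$, because the left side of (13) is strictly increasing and the right side is decreasing.

For $q=k/n\in I$, put $\theta_k=nH(k/n)+\pi/4$ and $\xi_k=kH(m/k)+\pi/4$. Since $H'=-t$ and $H-qH'=V\circ t$, we have, uniformly,
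$$\theta_{k+1}-\theta_k=-t(q)+o(1),\qquad\xi_{k+1}-\xi_k=V(t(\kappa/q))+o(1).$$
Applying (12) to both factors gives
$$v_{m,k}v_{k,n}e^{-i(\theta_k+\xi_k)}=\frac1n\sum_{\epsilon,\epsilon'=\pm1}G^v_{\epsilon,\epsilon'}(q)\,e^{i(\epsilon-1)\theta_k+i(\epsilon'-1)\xi_k}+o(1/n), \tag{14}$$
where
$$G^v_{\epsilon,\epsilon'}(q)=q^{-1/2}A(q)A(\kappa/q)\,v(e^{i\epsilon t(q)})\,v(e^{i\epsilon't(\kappa/q)}).$$

Suppose $(\epsilon,\epsilon')\ne(1,1)$, and let $\eta_k$ be the corresponding exponential in (14). Then $\eta_{k+1}/\eta_k=\omega(q)+o(1)$, where $\omega(q)$ is $e^{2it(q)}$, $e^{-2iV(t(\kappa/q))}$, or their product. The two sides of (13) are distinct and lie in $(0,\pi)$, so $\omega\ne1$ on $I$. For any continuous $G$ on $I$, the function $G_1=G/(\omega-1)$ is uniformly continuous. Summation by parts gives
$$\frac1n\sum_{k/n\in I}G(k/n)\eta_k=\frac1n\sum_{k/n\in I}G_1(k/n)(\eta_{k+1}-\eta_k)+o(1)\longrightarrow0 .$$

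Now multiply (14) by $\chi(k/n)$, where $\chi$ is continuous on $I$ with $|\chi|\le1$, and sum over $k/n\in I$. Only the term $(\epsilon,\epsilon')=(1,1)$ survives, and it is a Riemann sum. Thus $\liminf S_{m,n}(v)\ge|\int_I\chi\,G^v_{1,1}\,dq|$. Taking the supremum over $\chi$,
$$\liminf S_{m,n}(v)\ge\int_I|G^v_{1,1}(q)|\,dq. \tag{15}$$

The left side of (15) is continuous in $v\in H^2$ by (11). The right side is continuous by Cauchy–Schwarz, since $t$ is a diffeomorphism. So (15) holds for $v=u$. As $u\ne0$ almost everywhere on $\mathbb T$, the integral is positive. This proves the Claim and Theorem C. ∎

### Proof of Corollary 2

Suppose that $\beta$ is slowly oscillating. Then $\beta$ is a weight, and $S$ is unitarily equivalent to the multiplication operator $M_z$ on $H^2(\beta)$. By (L1), $C_T$ is invertible for every automorphism $T$, and $C_TM_z=T(M_z)C_T$. So $S$ is weakly homogeneous.

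Conversely, suppose that $S$ is weakly homogeneous. Since $0$ is an eigenvalue of $S^*$, it is an eigenvalue of every $T(S)^*$. Hence every $\zeta\in\mathbb D$ is an eigenvalue of $S^*$. The eigenvector is a multiple of $\sum\zeta^n\beta_n^{-1/2}e_n$, so $\liminf\beta_n^{1/n}\ge1$. We may therefore identify $S$ with $M_z$ on $H^2(\beta)$.

Take $T$ with $T(0)\ne0$ and an invertible $X$ with $XM_z=T(M_z)X$. Put $u=X1\ne0$. Then $Xf=u\cdot(f\circ T)$ for polynomials $f$, and hence for all $f\in H^2(\beta)$. By Theorem C, $\beta$ is slowly oscillating. ∎
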